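\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathrm{Pr}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lra}{\longrightarrow}

\title{Talagrand type of metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every metric space has Talagrand type $1$, and that $\CAT(0)$-spaces and
quadratic Wasserstein spaces over $\R^d$ have Talagrand type $2$, each with the optimal
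power of the logarithm. We also show that Markov type $2$, and hence nonnegative curvature in
the sense of Alexandrov, implies Talagrand type $p$ for all $p<2$, with an arbitrarily small
loss in that power.
\end{abstract}

\section{Introduction}\label{sc:int}

This article belongs to the program of carrying inequalities from Banach spaces over to metric
spaces. Its subject is the metric form of Talagrand's influence inequality.

Enflo's inequality \cite{E} bounds the spread of a map on the discrete cube by the lengths of
the images of the edges. For Banach spaces it characterizes Rademacher type \cite{IVV}. It
follows from Ball's Markov type \cite{B}, \cite{NS}, which Ohta \cite{O} established for
Alexandrov spaces of nonnegative curvature. For real-valued functions more is true. Kahn, Kalai
and Linial \cite{KKL} and Talagrand \cite{T} showed that one gains a logarithmic factor when the
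long edges are rare. Cordero-Erausquin and Eskenazis \cite{CE} turned this improvement into a
bi-Lipschitz invariant, {\it Talagrand type} $(p,\delta)$, where $\delta \le 1$ is the power of
the logarithm gained. They estimated it for Banach spaces of given Rademacher or martingale
type, for hyperbolic groups and for simply connected manifolds of pinched negative curvature.
See also \cite{IS}.

Those results rest on linear arguments in Banach spaces, and they leave two questions which, to
our knowledge, have remained open. {\it Does every $\CAT(0)$-space have Talagrand type $(2,1)$?
Does every metric space have Talagrand type $(1,1)$?} For $L^1$ the second property follows from
the inequality for Boolean functions, and noncommutative $L^1$-spaces are the subject of the
recent preprint \cite{LWZ}.

We answer both questions affirmatively (Theorems \ref{th:one} and \ref{th:Pto}). The answer to
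the second contains a version of the Kahn--Kalai--Linial theorem for paths rather than cuts
(Corollary \ref{cr:path}). We then turn to nonnegative curvature. Quotients of $2$-uniformly
smooth Banach spaces by groups of isometries have Talagrand type $(2,1)$
(Theorem \ref{th:quot}), and so does the Wasserstein space $\cP_2(\R^d)$. For $d \ge 3$ this
space has no coarse embedding into a Banach space of nontrivial type \cite{ANN}, so the result
does not follow from the linear ones by embedding. Finally, Markov type $2$ implies Talagrand
type $(p,\delta)$ for all $p<2$ and $\delta<1$ (Theorem \ref{th:Mark}). By Ohta's theorem this
covers every Alexandrov space of nonnegative curvature. For that whole class we do not reach the
endpoint $(2,1)$.

Our construction resembles the device behind \cite[Lemma 4.1]{O}: seen from its midpoint, a
reversible trajectory consists of two independent walks with a common origin. We describe a
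random pair of vertices of the cube in the same way, but {\it let the two walks cooperate}. To
make a coordinate of the endpoints independent, it is enough that one walk resamples it, and the
choice of the walk may depend on all the other coordinates (Lemma \ref{lm:two}). Thus a long
edge has to be crossed only when it is long for both walks. Hypercontractivity shows that this
seldom happens.

Section \ref{sc:type} contains the definitions of the nonlinear types and the estimates we need
on the cube. Section \ref{sc:curv} describes the target spaces. The theorems are proved in
Section \ref{sc:thm}, and Section \ref{sc:rem} gives a combinatorial consequence and discusses
the missing endpoint.

\section{Nonlinear types}\label{sc:type}

Let $\Omega=\{-1,1\}^n$ carry the uniform probability measure, and let $x,y$ be independent
uniform vertices. For $\rho \in [0,1]$, the vertex $x_\rho$ is obtained from $x$ by keeping each
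coordinate with probability $\rho$ and resampling it otherwise, independently. We write
$z^{(i)}$ for $z \in \Omega$ with its $i$-th coordinate reversed. Given a map $f:\Omega \lra X$
into a metric space $(X,d)$, set
\[ \ell_i(z):=d\big( f(z),f(z^{(i)}) \big). \]
It will be essential that $\ell_i(z)$ does not depend on the $i$-th coordinate of $z$. The
letters $c,C$ denote positive constants, universal unless a dependence is indicated.

For $p \ge 1$, $\delta \ge 0$ and $g:\Omega \lra [0,\infty)$, put
\[ \psi_{p,\delta}(s):=\frac{s^p}{\log^\delta(e+s)}, \qquad
 \|g\|_{p,\delta}:=\inf\big\{ \lambda>0 \,\big|\, \E[\psi_{p,\delta}(g/\lambda)] \le 1 \big\}. \]

\begin{definition}(Talagrand type, \cite{CE})
We say that $(X,d)$ has {\it Talagrand type $(p,\delta)$} with constant $T$ if, for all $n$ and
all $f:\Omega \lra X$,
\begin{equation}\label{eq:Tal}
\E\big[ d(f(x),f(y))^p \big] \le T^p \sum_{i=1}^n \|\ell_i\|_{p,\delta}^p.
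\end{equation}
\end{definition}

For $\delta=0$ the right-hand side is that of Enflo's inequality. If $g$ is the indicator of a
set of measure $m$, then $\|g\|_{p,\delta}^p$ is comparable to $m/(1+\log(1/m))^\delta$.
Talagrand's theorem \cite{T} says that $\R$ has Talagrand type $(2,1)$. Its familiar form
follows from
\[ \|g\|_{2,1}^2 \le \frac{C\|g\|_{L^2}^2}{1+\log(\|g\|_{L^2}/\|g\|_{L^1})}. \]
The tribes function of Ben-Or and Linial \cite{BL} is a nearly balanced two-valued function all
of whose influences are $O((\log n)/n)$. It shows that no space with two points satisfies
\eqref{eq:Tal} with $\delta>1$.

\begin{definition}(Markov type, \cite{B}, \cite{NPSS})
We say that $(X,d)$ has {\it Markov type $2$} with constant $K \ge 1$ if
\begin{equation}\label{eq:Ma}
\E\big[ d(f(M_0),f(M_l))^2 \big] \le K^2 l\, \E\big[ d(f(M_0),f(M_1))^2 \big]
\end{equation}
for every stationary reversible Markov chain $\{M_l\}$ on a finite set, every map $f$ from that
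set to $X$, and every $l \ge 1$.
\end{definition}

The only analytic fact we use about the cube is hypercontractivity.

\begin{theorem}\label{th:hyp}{\rm (\cite{Bo}, \cite{Be})}
For $g:\Omega \lra \R$ and $\rho \in [0,1]$, we have
$\E[g(x)g(x_\rho)] \le \|g\|_{L^{1+\rho}}^2$.
\end{theorem}

The estimates below are of the kind used in \cite{T} and \cite{CL}. We include the proofs.

\begin{lemma}\label{lm:est}
{\rm (i)} Let $A \subset \Omega$ have measure $m>0$ and put $L=1+\log(1/m)$. Then, for
$\tau \ge 0$ and $N>0$,
\begin{align}
\int_0^1 \Prb(x,x_\rho \in A) \,d\rho &\le \frac{3m}{L}, \label{eq:set}\\
\int_\tau^\infty e^{-t}\, \Prb(x,x_{e^{-t}} \in A) \,dt
 &\le C_N \frac{m}{L}(1+L\tau)^{-N}. \label{eq:tail}
\end{align}

{\rm (ii)} Let $g \ge 0$, $m(s)=\Prb(g \ge s)$ and $L(s)=1+\log(1/m(s))$. For $p \in [1,2]$ and
$\delta \in (0,1]$,
\[ \int_0^\infty s^{p-1} \frac{m(s)}{L(s)^\delta} \,ds \le C\|g\|_{p,\delta}^p, \]
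where the integrand is zero if $m(s)=0$.

{\rm (iii)} For $g \ge 0$, we have $\int_0^1 \E[g(x)g(x_\rho)] \,d\rho \le C\|g\|_{2,1}^2$.
\end{lemma}

\begin{proof}
(i) By Theorem \ref{th:hyp},
\[ \Prb(x,x_\rho \in A) \le m^{2/(1+\rho)} \le m e^{-(L-1)(1-\rho)/2}. \]
The integral of this over $\rho$ is at most $m\min\{1,2/(L-1)\} \le 3m/L$. Next, the quantity
$t+(L-1)(1-e^{-t})/2$ is at least $Lt/4$ for $t \le 1$, and at least
$(t+L)/4 \ge \sqrt{Lt}/2$ for $t \ge 1$. So the integrand in \eqref{eq:tail} is at most
$C_N m(1+Lt)^{-N-1}$, which gives \eqref{eq:tail}.

(ii) By homogeneity we may assume $\E[\psi(g)] \le 1$, where $\psi=\psi_{p,\delta}$. The
function $\sqrt{s}/\log^\delta(e+s)$ is increasing, since $(e+s)\log(e+s) \ge 2s$. Hence $\psi$
is increasing, $\psi(s) \ge \sqrt{s}/2$ for $s \ge 1$, and
\[ \int_0^u \frac{s^{p-1}}{\log^\delta(e+s)} \,ds \le 2\psi(u). \]
Markov's inequality gives $m(s) \le 2/\sqrt{s}$ for $s \ge 1$, so $L(s) \ge c\log(e+s)$ for all
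$s>0$. By Fubini's theorem, the integral in (ii) is at most $C\,\E[\psi(g)] \le C$.

(iii) Assume $\E[\psi(g)] \le 1$, where $\psi=\psi_{2,1}$. The part of $g$ where $g \le 8$
contributes a constant to $\|g\|_{L^{1+\rho}}$, so by Theorem \ref{th:hyp} we may assume that
$g>8$ wherever $g \neq 0$. There we have $\log(e+g) \le \sqrt{g}$. Write $\rho=1-u$ and note
that $1 \le 2/(2-u) \le 1+u$. Jensen's inequality for the measure with density $\psi(g)$, whose
mass is at most one, yields
\begin{align*}
\|g\|_{L^{2-u}}^2
&=\Big( \E\big[ \psi(g)\, g^{-u}\log(e+g) \big] \Big)^{2/(2-u)}\\
&\le \E\big[ \psi(g)\, g^{-u}\log^{1+u}(e+g) \big]
 \le \E\big[ \psi(g)\, g^{-u/2}\log(e+g) \big],
\end{align*}
with the expectations restricted to $\{g>8\}$. It remains to observe that
$\int_0^1 g^{-u/2}\log(e+g) \,du \le 3$ when $g>8$.
\end{proof}

\section{Curvature bounds and quotient spaces}\label{sc:curv}

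We consider three classes of spaces. For nonpositive curvature, one inequality between four
points is all we need.

\begin{definition}
A metric space is {\it Ptolemaic} if any four of its points $a,a',b,b'$ satisfy
\[ d(a,b')\,d(a',b) \le d(a,a')\,d(b,b')+d(a,b)\,d(a',b'). \]
\end{definition}

Every $\CAT(0)$-space is Ptolemaic (see \cite{FLS}). The following lemma refines an observation
of Naor recorded in \cite[Proposition 5.3]{O}. It matters for us that the right-hand side is a
product rather than a sum of squares.

\begin{lemma}\label{lm:Pto}
Any four points of a Ptolemaic space satisfy
\[ d(a,b')^2+d(a',b)^2-d(a,b)^2-d(a',b')^2 \le 6\,d(a,a')\,d(b,b'). \]
\end{lemma}

\begin{proof}
Put $u=d(a,b')-d(a',b)$ and $v=d(a,b)-d(a',b')$. The left-hand side equals
\[ u^2-v^2+2d(a,b')d(a',b)-2d(a,b)d(a',b'), \]
which is at most $(u-v)(u+v)+2d(a,a')d(b,b')$. The triangle inequality gives
$|u-v| \le 2d(b,b')$ and $|u+v| \le 2d(a,a')$.
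\end{proof}

A geodesic space is an {\it Alexandrov space of nonnegative curvature} if
\[ d(z,w)^2 \ge \frac{1}{2}d(z,a)^2+\frac{1}{2}d(z,b)^2-\frac{1}{4}d(a,b)^2 \]
whenever $w$ is a midpoint of $a$ and $b$. By applying an inequality of Sturm \cite{S} to the
two halves of a trajectory, Ohta obtained the following.

\begin{theorem}\label{th:O}{\rm (\cite[Theorem 4.2]{O})}
Alexandrov spaces of nonnegative curvature satisfy \eqref{eq:Ma} with $K=1+\sqrt{2}$.
\end{theorem}

Many such spaces are quotients of linear ones. A Banach space $V$ is {\it $2$-uniformly smooth}
with constant $S$ if $\|v+w\|^2+\|v-w\|^2 \le 2\|v\|^2+2S^2\|w\|^2$ for all $v,w \in V$. Then
every finite martingale difference sequence $\{D_k\}$ in $V$ satisfies
\begin{equation}\label{eq:mart}
\E\bigg[ \Big\| \sum_k D_k \Big\|^2 \bigg] \le S^2 \sum_k \E\big[ \|D_k\|^2 \big]
\end{equation}
(see \cite{P}, \cite{NPSS}). Indeed, $t \mapsto \|v+tw\|^2-S^2t^2\|w\|^2$ is concave, so
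$\|v+w\|^2-\|v\|^2-S^2\|w\|^2$ is bounded above by a linear function of $w$. For a group $G$ of
affine isometries of $V$, we denote by $V/G$ the metric space obtained from the pseudometric
$\inf_{g \in G}\|v-gw\|$.

\begin{example}\label{ex:quot}
(i) Flat tori and flat orbifolds are of the form $V/G$ with $S=1$.

(ii) Let $\cP_q(\R^d)$ be the $L^q$-Wasserstein space, where $2 \le q<\infty$. The measures
with $N$ atoms of mass $1/N$ (counted with multiplicity) form, up to scaling, the quotient of
$V=\ell_q^N(\ell_2^d)$ by the symmetric group. Any finite subset of $\cP_q(\R^d)$ is
approximated by such measures with a common $N$. Since $V$ is isometric to a subspace of $L^q$,
we can take $S=\sqrt{q-1}$ (\cite{BCL}).
\end{example}

\section{Talagrand type of metric spaces}\label{sc:thm}

Fix $f:\Omega \lra X$. All four theorems use the following process. Give each coordinate an
independent Poisson clock of rate one, and start two walks $Y$ and $Z$ at the same uniform
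vertex $x$. When clock $i$ rings, a {\it rule} selects none, one or both of the walks. Each
selected walk replaces its $i$-th coordinate by a new independent uniform sign. We call the rule
{\it admissible} if
\begin{itemize}
\item[(a)] the selection depends only on the clocks, on an independent coin, and on the current
coordinates of $Y$ and $Z$ other than the $i$-th;
\item[(b)] at least one walk is selected at the first ring of each clock.
\end{itemize}

\begin{lemma}\label{lm:two}
Fix an admissible rule. Conditionally on the clocks, the pairs $(Y_j,Z_j)$, $1 \le j \le n$,
are independent at any given time. The $j$-th pair is uniform on $\{-1,1\}^2$ if clock $j$ has
rung, and uniform on $\{(1,1),(-1,-1)\}$ otherwise.
\end{lemma}

\begin{proof}
We use induction on the number of rings. Suppose that clock $i$ rings, and condition also on the
coin and on the other $n-1$ pairs. By (a) this determines the selection, and by the induction
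hypothesis it leaves the law of $(Y_i,Z_i)$ unchanged. If that law is uniform on $\{-1,1\}^2$,
resampling preserves it. Otherwise this is the first ring, and $Y_i=Z_i$ is a uniform sign. By
(b) at least one of the two is resampled, which makes the pair uniform on $\{-1,1\}^2$. In both
cases the new conditional law does not depend on the conditioning.
\end{proof}

In particular, once all clocks have rung, $(Y,Z)$ is distributed as $(x,y)$. Let $t_i$ be the
first ring of clock $i$, and put
\[ \alpha_i:=\ell_i(Z), \qquad \beta_i:=\ell_i(Y), \qquad \text{evaluated just before } t_i. \]
Given $t_i=t$, the other clocks have independently failed to ring with probability $e^{-t}$. So
the lemma shows that, for any $\Phi \ge 0$,
\begin{equation}\label{eq:law}
\E[\Phi(t_i,\alpha_i,\beta_i)]
 =\int_0^\infty e^{-t}\, \E\big[ \Phi\big( t,\ell_i(x),\ell_i(x_{e^{-t}}) \big) \big] \,dt.
\end{equation}
The right-hand side does not depend on the rule.

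\begin{theorem}\label{th:one}
For every metric space $(X,d)$ and every $f:\Omega \lra X$,
\begin{equation}\label{eq:one}
\E\big[ d(f(x),f(y)) \big]
 \le \frac{1}{2}\sum_{i=1}^n \int_0^1 \E\big[ \min\{ \ell_i(x),\ell_i(x_\rho) \} \big] \,d\rho.
\end{equation}
Consequently, every metric space has Talagrand type $(1,1)$ with a universal constant.
\end{theorem}

\begin{proof}
At time $t_i$ select $Z$ if $\alpha_i \le \beta_i$, and $Y$ otherwise. At later rings select
neither. This rule is admissible, because $\ell_i$ does not depend on the $i$-th coordinate. The
selected walk moves with probability $1/2$, and its image then moves by
$\min\{\alpha_i,\beta_i\}$. The triangle inequality bounds the final value of
$\E[d(f(Y),f(Z))]$ by $\frac12\sum_i \E[\min\{\alpha_i,\beta_i\}]$. By \eqref{eq:law} this is
\eqref{eq:one}.

For the second assertion, write
\[ \E\big[ \min\{ \ell_i(x),\ell_i(x_\rho) \} \big]
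 =\int_0^\infty \Prb\big( \ell_i(x) \ge s,\ \ell_i(x_\rho) \ge s \big) \,ds \]
and apply \eqref{eq:set} and Lemma \ref{lm:est}(ii).
\end{proof}

The next two theorems bound the mean squared distance by
\[ \Sigma(f):=\sum_{i=1}^n \int_0^1 \E[\ell_i(x)\ell_i(x_\rho)] \,d\rho. \]
By \eqref{eq:law} we have $\Sigma(f)=\sum_i \E[\alpha_i\beta_i]$ for every admissible rule, and
Lemma \ref{lm:est}(iii) gives $\Sigma(f) \le C\sum_i \|\ell_i\|_{2,1}^2$.

\begin{theorem}\label{th:Pto}
If $(X,d)$ is Ptolemaic, then $\E[d(f(x),f(y))^2] \le \frac{3}{2}\Sigma(f)$. In particular,
every $\CAT(0)$-space has Talagrand type $(2,1)$ with a universal constant.
\end{theorem}

\begin{proof}
Use the rule from the preceding proof. Condition on the clocks and, at time $t_i$, on the
coordinates other than the $i$-th. Let $a,a'$ be the values of $f(Z)$ for $Z_i=1,-1$,
respectively, and define $b,b'$ from $Y$ in the same way. By Lemma \ref{lm:two} and its proof,
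the ring increases the conditional expectation of $d(f(Z),f(Y))^2$ by
\[ \frac{1}{4}\big\{ d(a,b')^2+d(a',b)^2-d(a,b)^2-d(a',b')^2 \big\}. \]
By Lemma \ref{lm:Pto} this is at most $\frac{3}{2}\alpha_i\beta_i$. Sum over $i$.
\end{proof}

Lemma \ref{lm:Pto} has no analogue on a circle, so nonnegative curvature needs another argument.
We use a decomposition into forward and backward martingales, which goes back to Lyons and Zheng
\cite{LZ} and was brought to Markov type in \cite{NPSS}. The lifting of walks from a quotient
follows Zolotov \cite{Z}. There is a new difficulty: when only one walk resamples a coordinate,
the other remembers the old value, and the step cannot be reversed. We overcome it by
occasionally selecting both walks.

\begin{theorem}\label{th:quot}
Let $X=V/G$, where $V$ is $2$-uniformly smooth with constant $S$. Then
$\E[d(f(x),f(y))^2] \le 16S^2\,\Sigma(f)$. In particular, $X$ has Talagrand type $(2,1)$ with
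constant $CS$.
\end{theorem}

\begin{proof}
Choose representatives $u(z) \in V$ of $f(z)$ and elements $g_{z,i} \in G$ with
$g_{z^{(i)},i}=g_{z,i}^{-1}$, and put $w(z,i):=g_{z,i}u(z^{(i)})$. The numbers
$\|w(z,i)-u(z)\|$ do not depend on $z_i$ and can be made arbitrarily close to $\ell_i(z)$. As
$\Sigma(f)$ is continuous in the edge lengths, we may redefine $\ell_i(z)$ to be these numbers.

Put $\theta_i:=\min\{\alpha_i,\beta_i\}/\max\{\alpha_i,\beta_i\}$, with $0/0:=1$. At time $t_i$
select both walks with probability $\theta_i$, and otherwise select only the one with the
shorter edge. At later rings select neither. This rule is admissible. We condition on the clocks
and renumber the coordinates so that $t_1<\dots<t_n$.

Let $Y^k,Z^k$ be the positions after step $k$, and let $\omega_k$ consist of the coin and the
new signs of that step. Let $B_k$ be the indicator that both walks are selected. Given the past,
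$Y$ is selected with probability $r_k$, where $r_k=\theta_k$ if $\beta_k>\alpha_k$ and $r_k=1$
otherwise. Put $\varepsilon_k:=Y^{k-1}_k Y^k_k \in \{-1,1\}$.

We lift $Y$ to $V$. Set $h_0:=\mathrm{id}$, and set $h_k:=h_{k-1}g_{Y^{k-1},k}$ if
$\varepsilon_k=-1$ and $h_k:=h_{k-1}$ otherwise. Define
\[ P_k:=h_k u(Y^k), \qquad v_k:=h_{k-1}w(Y^{k-1},k)-P_{k-1}, \qquad
 v_k^+:=h_k w(Y^k,k)-P_k. \]
Then $\|v_k\|=\beta_k$ and $v_k=\varepsilon_k v_k^+$. The increment $\Delta_k:=P_k-P_{k-1}$
equals $v_k$ if $\varepsilon_k=-1$ and vanishes otherwise. Now put
\[ D_k:=\frac{r_k}{2\theta_k}B_k v_k. \]
If $\theta_k=0$, then $r_kv_k=0$ and we put $D_k:=0$. Given $x,\omega_1,\dots,\omega_{k-1}$,
both $\Delta_k$ and $D_k$ have mean $r_kv_k/2$. Hence $\{\Delta_k-D_k\}$ is a martingale
difference sequence. Treating the cases $\beta_k>\alpha_k$ and $\beta_k \le \alpha_k$
separately, we find
\begin{equation}\label{eq:mom}
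\E[\|\Delta_k\|^2] \le \frac{1}{2}\E[\alpha_k\beta_k], \qquad
\E[\|D_k\|^2] =\frac{1}{4}\E[\alpha_k\beta_k].
\end{equation}

Let $\Lambda$ be the linear part of $h_n^{-1}$, which is a linear isometry. We claim that
$\Lambda D_n,\dots,\Lambda D_1$ is also a martingale difference sequence. Consider
\[ \cG_k:=\sigma(Y^k,Z^k,B_k,\omega_{k+1},\dots,\omega_n), \]
with $B_0:=0$, so that $\cG_k \subset \cG_{k-1}$. The isometry $h_n^{-1}h_k$ is determined by
$Y^k,\dots,Y^n$. Therefore $\Lambda v_k^+$ is $\cG_k$-measurable, as are $r_k$ and $\theta_k$,
and $\Lambda D_k$ is $\cG_{k-1}$-measurable. On the event $\{B_k=1\}$, every $\cG_k$-measurable
variable is a function of $\omega_k,\dots,\omega_n$ and of the coordinates of $Y^{k-1},Z^{k-1}$
other than the $k$-th. So is $B_k$ itself. By Lemma \ref{lm:two} the old sign $Y^{k-1}_k$ is
independent of all these. Thus $\E[B_k\varepsilon_k \,|\, \cG_k]=0$, and so
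$\E[\Lambda D_k \,|\, \cG_k]=0$, proving the claim.

Since $\|\sum_k D_k\|=\|\sum_k \Lambda D_k\|$, we can apply \eqref{eq:mart} to both sums in
$P_n-P_0=\sum_k(\Delta_k-D_k)+\sum_k D_k$. By \eqref{eq:mom} we obtain
\begin{align*}
\E\big[ d(f(x),f(Y^n))^2 \big]^{1/2} &\le \E\big[ \|P_n-P_0\|^2 \big]^{1/2}\\
&\le S\bigg( \frac{1}{\sqrt{2}}+\frac{1}{2}+\frac{1}{2} \bigg)
 \bigg( \sum_k \E[\alpha_k\beta_k] \bigg)^{1/2}.
\end{align*}
The constant is less than $2S$, and the same bound holds for $Z$. We conclude by the triangle
inequality, after squaring and averaging over the clocks.
\end{proof}

Example \ref{ex:quot}(ii) now gives the following.

\begin{corollary}
For $2 \le q<\infty$, the Wasserstein space $\cP_q(\R^d)$ has Talagrand type $(2,1)$ with
constant $C\sqrt{q}$, independently of $d$.
\end{corollary}

Without a linear structure we can control only reversible walks. We therefore let each walk
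avoid long edges on its own, and show that the two rarely need to consult each other.

\begin{theorem}\label{th:Mark}
Let $(X,d)$ have Markov type $2$ with constant $K$. Then, for all $p \in [1,2)$ and
$\delta \in (0,1)$, it has Talagrand type $(p,\delta)$ with constant $C_{p,\delta}K^{2/p}$.
\end{theorem}

\begin{proof}
In this proof $C$ may depend on $p$ and $\delta$. Put $\eta:=(2-p)/4$ and, for $j \in \Z$,
\[ m_{ij}:=\Prb(\ell_i \ge 2^j), \qquad L_{ij}:=1+\log(1/m_{ij}). \]
All sums run over the pairs $(i,j)$ with $m_{ij}>0$. We will show that, for every $a \in \Z$,
\begin{equation}\label{eq:weak}
\Prb\big( d(f(x),f(y))>2^{a+1} \big)
 \le CK^2 \sum_{i,j} \min\{ 1,4^{(1-\eta)(j-a)} \} \frac{m_{ij}}{L_{ij}^\delta}.
\end{equation}

Fix $a$. An edge $\{z,z^{(i)}\}$ has {\it class} $j$ if $2^j \le \ell_i(z)<2^{j+1}$. For
$j \ge a$ put $\tau_{ij}:=0$. For $j<a$ let $\tau_{ij}$ be the least integer power of $2$ that
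is at least $2^{\eta(a-j)}/L_{ij}$. An edge of class $j$ in direction $i$ is {\it open} at
times $t \le \tau_{ij}$ and {\it closed} afterwards. Edges of length zero are always open.

Consider the rule which, at every ring of clock $i$, selects exactly those walks whose edge in
direction $i$ is open. It satisfies (a), but not necessarily (b). We obtain an admissible rule
by adding that $Z$ is selected if both edges are closed at the first ring. Call this a
{\it forced move}. Run both rules with the same clocks and signs. They produce the same walks
unless a forced move occurs.

Suppose that there is a forced move at time $t_i$, and let $j$ be the smaller class of the two
edges. Then $t_i>\tau_{ij}$ and $\alpha_i,\beta_i \ge 2^j$. Applying \eqref{eq:law} to the
admissible rule, and then \eqref{eq:tail} with $N=2/\eta$, we get
\begin{equation}\label{eq:force}
\Prb(\text{a forced move occurs})
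 \le C\sum_{i,j} \min\{ 1,4^{j-a} \} \frac{m_{ij}}{L_{ij}}.
\end{equation}

Now let $W(t)$ be either walk under the first rule. The set of open edges is constant on each
time interval $(2^{k-1},2^k]$, $k \in \Z$. On that interval $W$ makes a Poisson number of steps,
with mean $n2^{k-1}$, of the following chain: choose $i$ uniformly, and resample the $i$-th
coordinate if the edge is open. The chain has a symmetric transition matrix, and $W$ is uniform
at all times. Thus \eqref{eq:Ma} gives
\[ \E\big[ d\big( f(W(2^{k-1})),f(W(2^k)) \big)^2 \big] \le K^2 b_k, \qquad
 b_k:=2^k \sum_{i,j:\,\tau_{ij} \ge 2^k} 4^j m_{ij}. \]
The walk is constant near time zero. So, for any $t$ that is a power of $2$, the triangle and
Cauchy--Schwarz inequalities yield
\[ \E\big[ d\big( f(x),f(W(t)) \big)^2 \big] \le K^2 \Big( \sum_k \sqrt{b_k} \Big)^2
 \le CK^2 \sum_k 2^{(1-\delta)|k|} b_k. \]
For $j<a$ we have $\tau_{ij} \le 2 \cdot 2^{\eta(a-j)}/L_{ij}$ and $L_{ij} \ge 1$, whence
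\[ \sum_{k:\,2^k \le \tau_{ij}} 2^{k+(1-\delta)|k|}
 \le C\big( \tau_{ij}^\delta+\tau_{ij}^{2-\delta} \big)
 \le C\,\frac{4^{\eta(a-j)}}{L_{ij}^\delta}. \]
By Chebyshev's inequality,
\begin{equation}\label{eq:disp}
\Prb\big( d(f(x),f(W(t)))>2^a \big)
 \le CK^2 \sum_{i}\sum_{j<a} 4^{(1-\eta)(j-a)} \frac{m_{ij}}{L_{ij}^\delta}.
\end{equation}
Under the admissible rule, the law of $(Y,Z)$ tends to that of $(x,y)$ as $t \to \infty$, by
Lemma \ref{lm:two}. Hence \eqref{eq:force}, together with \eqref{eq:disp} for both walks, proves
\eqref{eq:weak}.

Multiply \eqref{eq:weak} by $2^{p(a+2)}$ and sum over $a \in \Z$. Since $p<2(1-\eta)$, we obtain
\[ \E\big[ d(f(x),f(y))^p \big] \le CK^2 \sum_{i,j} 2^{pj}\frac{m_{ij}}{L_{ij}^\delta}. \]
The function $m/(1+\log(1/m))^\delta$ is increasing, and $\Prb(\ell_i \ge s) \ge m_{ij}$ for
$s \in (2^{j-1},2^j]$. So the sum over $j$ is bounded by a constant times the integral in
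Lemma \ref{lm:est}(ii) with $g=\ell_i$. That lemma finishes the proof.
\end{proof}

Combining this with Theorem \ref{th:O}, we have the following.

\begin{corollary}\label{cr:Alex}
Every Alexandrov space of nonnegative curvature has Talagrand type $(p,\delta)$ for all
$p \in [1,2)$ and $\delta \in (0,1)$, with a constant depending only on $p$ and $\delta$.
\end{corollary}

\begin{remark}
Theorem \ref{th:Mark} also applies to doubling spaces and planar graphs, which have Markov type
$2$ by \cite{DLP}. It does not apply to all $\CAT(0)$-spaces, since some of them contain
expanders \cite{Ko}.
\end{remark}

\section{Additional remarks}\label{sc:rem}

Theorem \ref{th:one} shows that Talagrand type $(1,1)$ can never obstruct an embedding. It is
instead a fact about the cube, which can be stated without reference to any target.

\begin{corollary}\label{cr:path}
Mark some edges of $\Omega$, so that in each direction the proportion of marked edges is at most
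$\mu \in (0,1]$. Let $D(x,y)$ be the least number of marked edges on a path from $x$ to $y$.
Then
\[ \E[D(x,y)] \le \frac{3}{2} \cdot \frac{n\mu}{1+\log(1/\mu)}. \]
\end{corollary}

\begin{proof}
Let $f$ be the projection onto the metric space induced by the pseudometric $D$. Then $\ell_i$
is at most the indicator of a set of measure at most $\mu$. Apply \eqref{eq:one} and
\eqref{eq:set}.
\end{proof}

A random shortest path gives only the bound $n\mu/2$. If the marked edges are those on which a
Boolean function $\varphi$ changes its value, then $D(x,y) \ge 1$ whenever
$\varphi(x) \neq \varphi(y)$. For balanced $\varphi$ we recover the bound
$\mu \ge c(\log n)/n$ of \cite{KKL}. The corollary says that the same logarithmic saving is
achieved by actual paths, however many pieces the marked edges cut the cube into.

We do not know whether Corollary \ref{cr:Alex} holds with $(p,\delta)=(2,1)$. The proof of
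Theorem \ref{th:Mark} keeps short edges open long enough to make forced moves improbable, and
the slack $2-p$ pays for the extra time. The exponent $\delta=1$ is lost in the triangle
inequality over the dyadic time intervals. At the endpoint, forced moves can be numerous, and
one has to show that their effects cancel. Theorem \ref{th:quot} does this by lifting the walks
to a linear space, and we have no substitute for that lift in a general Alexandrov space.

\end{document}
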